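\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ux}{\underline x}
\newcommand{\ox}{\bar x}
\newcommand{\eps}{\varepsilon}

\title{Economic dynamics with differential fertility\\ and social mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent I study the intergenerational transmission of capital when transmission is random and fertility varies monotonically with capital. The main theorem gives a necessary and sufficient condition for global geometric convergence to a steady state. Capital may be multidimensional and unbounded, shocks may have any distribution, and the fertility differential may be of any size. No density, contraction or continuity assumption is made. On a bounded space, the economy is stable exactly when it would be stable under flat fertility and the poorest dynasty outgrows the richest by no more than a constant factor. This extends the Hopenhayn--Prescott theorem, together with its converse, to differential fertility. I derive tests on the primitives, determine the tail index of long-run inequality in two families of economies, and apply the results to a quantity--quality model with ability shocks.
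\end{abstract}

\section{Introduction}

When does a society in which the poor and the rich have different numbers of children settle into a unique distribution of capital? Under flat fertility the distribution follows a Markov chain, and the standard tool is the monotone mixing theorem of \citet{HP}. With differential fertility and finitely many classes, the Perron--Frobenius theorem applies \citep{Lam,CK}. \citet{DT} treat a continuum of capital levels with deterministic transmission. They leave open what happens once transmission is random, so that there is social mobility. Quantitative work on fertility and inequality combines these features \citep{DD,CLR}.

This paper answers the question for monotone economies, those in which more parental capital means more capital per child and weakly fewer children. The obstacle is that differential fertility destroys the property on which the monotone theory rests. If one distribution stochastically dominates another, its successor need not dominate the other's successor.

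The results come in four parts.

\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item Theorem \ref{t1} characterizes global geometric stability in any dimension, on bounded and unbounded spaces. There must be a `middle class' with three properties. Lineages that avoid it grow more slowly than the population. Its poorest member has at most a constant multiple of the descendants of its richest. And it mixes under flat fertility. This is the central result.

\item Theorem \ref{t2} replaces the last two properties by a single requirement on downward mobility, which in one dimension is also necessary. On a bounded space the result is a finite-horizon test that reduces to the Hopenhayn--Prescott condition when fertility is flat.

\item On the half-line, under a mild mobility assumption, a steady state exists if and only if population growth exceeds the fertility of the very rich. It is then unique and globally stable. I compute its tail index for affine and for convex transmission. In the convex case the index is the one found by \citet{DT}, whatever the distribution of the shocks.

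\item Section \ref{s:endo} proves global stability for a quantity--quality model whose transmission function need not be a contraction and whose shocks may be discrete.
\end{enumerate}

The closest work falls into two groups. The first concerns monotone Markov chains, and hence flat fertility \citep{DF,BL,HP,KS14,KS19,BS}. On compact spaces, \citet{KMS} have recently shown that a weak monotone mixing condition is necessary and sufficient for stability. For the economies considered here, their criterion is the flat-fertility case of Corollary \ref{c1}.

The second group concerns quasi-stationary distributions, since a population with differential fertility is equivalent to a killed Markov chain conditioned to survive. The general criteria of \citet{CV16,CV23} and \citet{BCGM} combine a Lyapunov condition, a Harnack inequality and a Doeblin minorization. My three conditions are modeled on theirs, with order taking the place of the minorization.\footnote{The difference matters. With finitely many shocks and injective transmission, a minorization can hold only on a finite set, because each point has finitely many preimages.} \citet{CSV} avoid minorization on bounded spaces by assuming that coupled paths contract in a metric and that the killing rate is Lipschitz. \citet{FR} use order on countable spaces, under Holley-type conditions that make the conditioned laws monotone in time. \citet{VW} treat a particular autoregression with two-point shocks. I know of no earlier general criterion that relies only on monotonicity of the unconditioned dynamics.

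\section{Model}

Capital takes values in $\X\subseteq\mathbb R^d$, a product of closed subsets of $\mathbb R$, ordered coordinatewise. Each family draws an independent shock $\omega$ from a fixed distribution. A parent with capital $x$ then has $n(x,\omega)$ children, each with capital $\tau(x,\omega)\in\X$. Both the \emph{fertility function} $n$ and the \emph{transmission function} $\tau$ are measurable. I write $n(x)$ when fertility does not depend on the shock. Define kernels
\[
Mf(x):=\E[n(x,\omega)f(\tau(x,\omega))],\qquad Pf(x):=\E[f(\tau(x,\omega))].
\]
Thus $M^t(x,B)$ counts the generation-$t$ descendants of $x$ with capital in $B$, and $N_t(x):=M^t(x,\X)$ counts all of them. The kernel $P$ describes the same economy under flat fertility.

Writing $F(f):=\int f\,dF$, the \emph{population process} is
\begin{equation}\label{e:pop}
F_{t+1}=\frac{F_tM}{F_t(N_1)},\qquad\text{so that}\qquad F_t=\frac{F_0M^t}{F_0(N_t)} .
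\end{equation}
A \emph{steady state} is a fixed point of this map. I write $F^x_t$ for $F_t$ when $F_0=\delta_x$.

\subsection{Discussion of the model}

With a degenerate shock and $d=1$, \eqref{e:pop} is the process of \citet{DT}. With $\X$ finite it is that of \citet{Lam}. The coordinates of $x$ may be wealth, human capital or a persistent ability level. Multiplying $n$ by a constant leaves \eqref{e:pop} unchanged, so one may take $n\le1$ and read $n$ as a survival probability. Steady states are then quasi-stationary distributions.

\section{Main results}\label{s:main}

Throughout, `increasing' and `decreasing' are meant weakly, and sets and functions are Borel. The following assumptions are maintained.

\begin{assumption}\label{a1}
Fertility is non-negative, bounded, and decreasing in $x$ for each $\omega$.
\end{assumption}
\begin{assumption}\label{a2}
Transmission is increasing in $x$ for each $\omega$.
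\end{assumption}

Increasing fertility is covered by replacing $x$ with $-x$. When $d=1$, every stochastically monotone mobility kernel has a representation satisfying Assumption \ref{a2}, given by its quantile function.

\paragraph{Notation} Let $\dn b:=\{x\in\X:x\le b\}$, $\up a:=\{x\in\X:x\ge a\}$ and $[a,b]:=\up a\cap\dn b$. A \emph{lower set} is a set whose indicator is decreasing, and $D$ always denotes one. Distance is measured by $\|F-G\|:=\sup_D|F(D)-G(D)|$, which is the Kolmogorov metric when $d=1$.

Fix a continuous \emph{weight} $V\ge1$ such that $MV/V$ is bounded. The choice $V=1$ is always allowed, and it is the one used in Sections \ref{s:bdd}--\ref{s:cs}. For $B\subseteq\X$ let $M_Bf:=M(\one_Bf)$ and
\[
\lambda(B):=\lim_{t\to\infty}\Big(\sup_x\frac{M_B^tV(x)}{V(x)}\Big)^{1/t},\qquad \lambda:=\lambda(\X).
\]
The limit exists by submultiplicativity. It is the growth factor of lineages confined to $B$.

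\subsection{Stability}

The process is \emph{stable} if $\lambda>0$ and there are a distribution $F^*$, a function $h\ge0$ that is not identically zero, and constants $C<\infty$ and $\theta<1$ such that, for all $x$, $t$ and $D$,
\begin{align}
|\lambda^{-t}M^t(x,D)-h(x)F^*(D)|&\le C\theta^tV(x),\label{e:S1}\\
\lambda^{-t}M^tV(x)&\le C\big(h(x)+\theta^tV(x)\big).\label{e:S2}
\end{align}
When $V=1$, \eqref{e:S2} follows from \eqref{e:S1}. The function $h$ is the \emph{reproductive value}. The process is \emph{globally stable} if, in addition, $h>0$ everywhere.

Under stability, $F^*$ is a steady state with growth factor $\lambda$ (Lemma \ref{l:conv}). Integrating \eqref{e:S1} against $F_0$ and dividing gives
\begin{equation}\label{e:rate}
\|F_t-F^*\|\le 4C\theta^t\,\frac{F_0(V)}{F_0(h)} .
\end{equation}
So global stability implies geometric convergence from every initial distribution with $F_0(V)<\infty$, and uniqueness of the steady state in that class.

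Let $K=[a,b]$, where $a\le b$ are points of $\X$. I say that $K$ is
\begin{itemize}[leftmargin=0.7cm]
\item \emph{central} if $\lambda(\X\setminus K)<\lambda$;
\item \emph{balanced} if there is $H<\infty$ with $N_t(a)\le HN_t(b)$ for all $t$;
\item \emph{mixing} if $\|P^m(a,\cdot)-P^m(b,\cdot)\|<1$ for some $m\ge1$, and for each $x$ there is $j\ge1$ with $P^j(x,\dn b)>0$;
\item \emph{reversing} if $M^m(b,\dn a)>0$ for two consecutive integers $m\ge1$.
\end{itemize}

\begin{theorem}\label{t1}
Suppose that fertility is positive. The population process is globally stable if and only if some interval is central, balanced and mixing.
\end{theorem}

The next result allows zero fertility and does not require balance to be checked.

\begin{theorem}\label{t2}
If some interval $[a,b]$ is central and reversing, then the process is stable, and $h(x)>0$ exactly when $M^j(x,\dn b)>0$ for some $j\ge0$. If $d=1$ then, conversely, every stable process has a central and reversing interval.
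\end{theorem}

\subsubsection{Centrality, balance, and mixing}

Centrality says that removing the middle class would lower population growth. It excludes dominance by a permanently poor or a permanently rich group. Mixing does not involve fertility at all. Balance is the Harnack inequality of the quasi-stationary literature, imposed at just two points. Reversal says that the top of the middle class can have descendants at or below its bottom, and it implies balance.

The proofs are in the appendix. Follow the lineages of $a$ and $b$ under common shocks. The key estimate, Lemma \ref{l:sep}, shows that they are exponentially unlikely to end on opposite sides of any given poverty line, relative to the probability of surviving. Any member of $K$ can therefore be replaced by $b$ at exponentially small cost. This turns an interval into a regeneration point, although the process may never visit the same state twice.

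\subsubsection{Examples}

\paragraph{Example A.} Mobility alone does not give stability. Let $\X=\{0,1\}$. Children of the poor become rich with probability $1/2$, and children of the rich stay rich. Let $n(1)=1$ and $n(0)=2\rho\ge1$. Then $\X$ is central and mixing, and $N_t(0)=\rho^t+\sum_{j=1}^t\rho^j$, so $\X$ is balanced exactly when $\rho<1$. At $\rho=1$ the share of the poor is $F^0_t(\{0\})=1/(t+1)$, so convergence is not geometric. For $\rho>1$ there is a second steady state, in which that share is $(\rho-1)/(2\rho-1)$.

\paragraph{Example B.} Monotonicity of fertility cannot be dropped. Let $\X=\{0,1,2\}$, with fertilities $1,3,1$. Children keep their parent's capital or fall to $0$, with equal probabilities. Then $\X$ is central, balanced, mixing and reversing. Yet both $(1,0,0)$ and $(3/4,1/4,0)$ are steady states.

\subsection{Bounded capital}\label{s:bdd}

Suppose that $\X$ has a least element $\ux$ and a greatest element $\ox$. Let $N^a_m:=M^m_{\X\setminus\up a}1$. It counts the generation-$m$ descendants whose line has not reached level $a$ in any of generations $1,\dots,m$.

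\begin{corollary}\label{c1}
If fertility is positive, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item For some $F^*$, $C$ and $\theta<1$, we have $\|F_t-F^*\|\le C\theta^t$ for all $F_0$ and $t$.
\item $\|P^m(\ux,\cdot)-P^m(\ox,\cdot)\|<1$ for some $m\geq 1$, and $\sup_tN_t(\ux)/N_t(\ox)<\infty$.
\end{enumerate}
They are implied by the following condition, and are equivalent to it when $d=1$.
\begin{enumerate}[label=(\alph*),start=3]
\item For some $a$ and $m\geq1$, we have $P^m(\ox,\dn a)>0$ and $N_m^a(\ux)<N_m(\ox)$.
\end{enumerate}
\end{corollary}

The first half of (b) characterizes stability under flat fertility \citep{KS19,KMS}. Differential fertility thus adds exactly one requirement. When fertility is flat, the last inequality in (c) says that the poorest can rise to $a$, so (c) is the condition of \citet{HP}.

That condition is often verified by following a run of worst shocks. The same argument now works however large the fertility differential is.

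\begin{proposition}\label{p1}
Let $\X=[\ux,\ox]$ be a box with non-empty interior, and let $n=n(x)>0$. Let $\omega$ be real and non-degenerate, with least support point $\underline\omega$. Let $\tau$ be continuous, with every coordinate strictly increasing in $\omega$. Put $y_0:=\ox$ and $y_{k+1}:=\tau(y_k,\underline\omega)$. If $y_k\to\ux$ and $\sum_k[n(\ux)-n(y_k)]<\infty$, then (a) holds.
\end{proposition}

\subsection{Unbounded capital}

Let $\X=[0,\infty)$, $n=n(x)$, and $n_\infty:=\lim_{x\to\infty}n(x)$.

\begin{proposition}\label{p2}
Suppose that $n>n_\infty$ everywhere, that $\tau(0,\omega)>0$ almost surely, and that for all $0<a<b$ there is $m$ with $P^m(b,\dn a)>0$. The following are equivalent:
(a) a steady state exists; (b) $\lambda>n_\infty$; (c) the process is globally stable. They hold whenever $n_\infty=0$.
\end{proposition}

No drift or moment condition is imposed. Capital may tend to infinity almost surely under flat fertility.

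\subsection{Comparative statics}\label{s:cs}

To study top inequality, keep $n>n_\infty$ and let $\tau(x,\omega)=Ax^\alpha+B$. Here $\omega=(A,B)$ is bounded, $A\ge0$, $B>0$, the support of $\omega$ contains $(0,0)$, and both $A>1$ and $B>1$ have positive probability. Proposition \ref{p2} applies. The \emph{tail index} of the steady state is $\zeta:=\sup\{s:\int x^s\,dF^*<\infty\}$.

\begin{proposition}\label{p3}
(i) If $\alpha=1$ and $\lambda>n_\infty>0$, then $\zeta$ is the unique positive root of $n_\infty\E[A^\zeta]=\lambda$.

(ii) If $\alpha>1$ and $x^\mu n(x)$ is bounded away from $0$ and $\infty$ for large $x$, where $\mu>0$, then the process is globally stable and $\zeta=\mu/(\alpha-1)$.
\end{proposition}

The equation in (i) is of a familiar type \citep{BBZ,BT}, with $\lambda$ now endogenous. Since $\lambda/n_\infty>1$, its root exceeds any positive root of the flat-fertility equation $\E[A^\zeta]=1$. Raising $n/n_\infty$ pointwise raises $\lambda/n_\infty$, and hence $\zeta$. Holding transmission fixed, a larger differential therefore thins the top tail. In (ii), the index equals the exponent of the Pareto density in Example C of \citet{DT}, and it does not depend on the shocks.

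\section{Endogenous fertility and transmission}\label{s:endo}

\subsection{Model}

The household problem is a version of that in \citet{DD}, with the price of education fixed at one. A parent with human capital $x>0$ chooses consumption $c$, fertility $n$ and education per child $e\ge0$ to maximize
\[
\ln c+\gamma\ln\big(n(e_0+e)^\eta x^\beta\big)\quad\text{subject to}\quad c+(e+\phi x)n\le x .
\]
All parameters are positive, and $\beta+\eta<1$. Each child's capital is $\omega(e_0+e)^\eta x^\beta$, where $\omega>0$ is an ability shock realized after these choices.

\subsection{Optimization}

Spending on children is $\gamma x/(1+\gamma)$, and $e$ maximizes $\eta\ln(e_0+e)-\ln(\phi x+e)$. Hence
\[
e(x)=\max\Big\{0,\frac{\eta\phi x-e_0}{1-\eta}\Big\},\qquad n(x)=\frac{\gamma}{1+\gamma}\,\frac1{\phi+e(x)/x},\qquad \tau(x,\omega)=\omega g(x),
\]
where $g(x):=(e_0+e(x))^\eta x^\beta$. Fertility is decreasing, bounded away from zero, and constant below $x_0:=e_0/(\eta\phi)$. Just above $x_0$ the elasticity of $g$ is $\beta+\eta/(1-\eta)$, which exceeds one if $\eta\ge1/2$. So $\tau(\cdot,\omega)$ can have several fixed points.

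\subsection{Distributional outcomes}

\begin{theorem}\label{t3}
(i) Let $\omega$ be non-degenerate and compactly supported, with extreme support points $0<\underline\omega<\bar\omega$. Suppose that $\underline\omega g$ has a single positive fixed point $\ux$, and that $\ux<x_0$. Then $[\ux,\ox]$ is invariant for all large $\ox$, and on it the process converges geometrically to a unique steady state, uniformly in $F_0$.

(ii) Suppose instead that $0$ is in the support of $\omega$ and that $\E[\omega^s+\omega^{-s}]<\infty$ for some $s>0$. Then the process on $(0,\infty)$, identified with $\mathbb R$ by taking logarithms, is globally stable with weight $V(x)=x^s+x^{-s}$.
\end{theorem}

\section{Discussion}

For monotone economies with differential fertility and social mobility, geometric stability has an exact characterization that places no restriction on the distribution of shocks. Three matters are not settled here. Non-monotone fertility behaves differently, as Example B shows. Boundary cases in which convergence is slower than geometric are not classified. Finally, the primitives do not depend on the current distribution, so general-equilibrium feedback along the transition is excluded.

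\appendix
\section{Appendix}

Normalize $n\le1$, so that $N_t$ decreases in $t$. Constants $C<\infty$, $c>0$ and $\theta\in(0,1)$ may change from line to line. They never depend on $t$, on the lower set or test function, or on a starting point in $K$. A decreasing $f:\X\to[0,1]$ equals $\int_0^1\one\{f>u\}\,du$, so bounds for lower sets extend to such functions.

\subsection{Proofs of Theorems \ref{t1} and \ref{t2}}

Lemma \ref{l:h} constructs the reproductive value. Lemma \ref{l:lln} is a law of large numbers for monotone observables, and Lemma \ref{l:sep} upgrades it to the separation estimate. Proposition \ref{p4} then obtains stability from a renewal equation, and Lemma \ref{l:conv} gives the converse.\footnote{Several devices are classical: the $h$-transform, the use of first and last visits with generating functions \citep{VJ}, and the backward evolution of lower sets \citep{Sieg}. Lemma \ref{l:comp} is due to \citet{CR}; a proof is included for convenience.}

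\subsubsection*{Lineages}

Add to $\X$ an absorbing state $\dagger$, greater than every point, at which all functions vanish. Let $(\omega_t,U_t)_{t\geq1}$ be i.i.d., with $U_t$ uniform on $[0,1]$ and independent of $\omega_t$, and let $(\mathcal F_t)$ be their filtration. Put $\psi_t(x):=\tau(x,\omega_t)$ if $U_t<n(x,\omega_t)$, and $\psi_t(x):=\dagger$ otherwise. Each $\psi_t$ is increasing. Define
\[
X^x_{s,t}:=\psi_t\circ\dots\circ\psi_{s+1}(x),\qquad X_t^x:=X^x_{0,t}.
\]
Then $M^tf(x)=\E f(X_t^x)$, and $M$ preserves non-negative decreasing functions.

Until the end of the proof of Proposition \ref{p4}, $K=[a,b]$ is central and balanced. Write $T:=M_{\X\setminus K}$ and fix $r\in(0,\lambda)$ with $T^tV\le Cr^tV$.

\begin{lemma}\label{l:h}
On $K$ we have $c\le\lambda^{-t}N_t\le C$. There is a decreasing function $h\le CV$ with $Mh=\lambda h$ for which \eqref{e:S2} holds. It satisfies $h(x)>0$ exactly when $M^j(x,\dn b)>0$ for some $j\ge0$.
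\end{lemma}

\begin{proof}
We have $N_{t+s}(a)\ge M^t(a,\dn b)N_s(b)\ge H^{-1}M^t(a,\dn b)N_s(a)$. Iterating, $N_{jt}(a)\ge(M^t(a,\dn b)/H)^j$, and letting $j\to\infty$ gives $M^t(a,\dn b)\le H\lambda^t$. Hence
\[
k_t:=\sup_{x\in K}M^t(x,K)\le H\lambda^t .
\]
Let $g_i(x)$ be the probability that the first visit of $X^x$ to $K$ after time $0$ occurs at time $i$. Then $g_i\le T^{i-1}V\le Cr^iV$. Splitting paths at their first and last visits to $K$,
\begin{equation}\label{e:fl}
M^tV\le Cr^tV+C\sum_{1\le i\le j\le t}g_i\,k_{j-i}\,r^{t-j}.
\end{equation}
Therefore
\begin{equation}\label{e:up}
\lambda^{-t}M^tV\le C(r/\lambda)^tV+C\sum_{i\ge1}\lambda^{-i}g_i\le CV .
\end{equation}
By submultiplicativity, $\sup_xM^tV/V\ge\lambda^t$. So \eqref{e:fl} also gives
\[
1\le C(r/\lambda)^t+C\sum_{l=1}^t l\,(r/\lambda)^l\,\lambda^{-(t-l)}k_{t-l}.
\]
As $\lambda^{-t}k_t$ is bounded, there is $l_0$ such that, for every large $t$, some $l\le l_0$ has $k_{t-l}\ge c\lambda^t$. Then $N_{t-l_0}(a)\ge N_{t-l}(a)\ge c\lambda^t$. By balance and monotonicity in $t$, $N_t(b)\ge c\lambda^t$ for all $t$.

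Put $\bar h:=\limsup_t\lambda^{-t}N_t$. By \eqref{e:up} and the reverse Fatou lemma, $M\bar h\ge\lambda\bar h$. So $\lambda^{-t}M^t\bar h$ increases to a decreasing function $h\le CV$, with $Mh=\lambda h$ and $h(b)>0$. Iterating $\lambda h=M(\one_Kh)+Th$ gives $h\ge h(b)\sum_i\lambda^{-i}g_i$, which turns \eqref{e:up} into \eqref{e:S2}.

Finally, $h(x)\ge\lambda^{-j}M^j(x,\dn b)h(b)$. If $M^j(x,\dn b)=0$ for all $j$, then every $g_i(x)$ vanishes, and \eqref{e:up} gives $h(x)=0$.
\end{proof}

For $h(x)>0$, let $\Q^x$ be the law on shock sequences with density $\lambda^{-t}h(X^x_t)/h(x)$ on $\mathcal F_t$. It exists by the Ionescu-Tulcea theorem. Under $\Q^x$ the lineage $X^x$ never dies. Given the past at a finite stopping time $s$, the future shocks have law $\Q^y$ with $y=X^x_s$. Since $h(X^x_t)$ decreases in $x$,
\begin{equation}\label{e:dom}
\Q^b\ll\Q^x\ \text{ for }x\le b,\qquad \Q^x\ge\kappa\Q^b\ \text{ for }x\in K,\qquad \kappa:=h(b)/h(a).
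\end{equation}
Two further bounds hold for $x\in K$ and $s\le t$. First, $M^sT^{t-s}V(x)\le Cr^{t-s}\lambda^s$, so
\begin{equation}\label{e:gap}
\begin{aligned}
\lambda^{-t}\Prob(X_j^x\in\X\setminus K\text{ for }s<j\le t,\ X_t^x\neq\dagger)&\le C\theta^{t-s},\\
\Q^x(X_j^x\notin K\text{ for }s<j\le t)&\le C\theta^{t-s}.
\end{aligned}
\end{equation}
The second line also holds for any $x$ with $h(x)>0$, with a constant depending on $x$. Second, applying \eqref{e:S2} at $X^x_s$ gives
\begin{equation}\label{e:tr}
\lambda^{-t}\Prob(G,\ X^x_t\ne\dagger)\le C\Q^x(G)+C\theta^{t-s}\qquad(G\in\mathcal F_s).
\end{equation}
By \eqref{e:gap}, return times to $K$ have uniformly bounded exponential moments under $\Q^x$. The Chernoff bound then yields $\delta_0>0$ such that
\begin{equation}\label{e:vis}
\Q^b\big(\#\{s<t:X_s^b\in K\}<\delta_0t\big)\le C\theta^t .
\end{equation}

Until the end of the proof of Proposition \ref{p4}, I also assume two properties. They are verified later under the hypotheses of each theorem.
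\begin{enumerate}[leftmargin=1.1cm]
\item[(O)] There are $m,m'\ge0$ and $\delta_1>0$ such that $\Q^b(X^b_m\in D)+\Q^b(X^a_{m'}\notin D)\ge2\delta_1$ for every $D$.
\item[(A)] $M^j(b,\dn b)>0$ for two consecutive integers $j\ge1$.
\end{enumerate}

\subsubsection*{A law of large numbers}

For decreasing $f:\X\to[0,1]$, write $\bar f_t^x:=t^{-1}\sum_{s<t}f(X^x_s)$.

\begin{lemma}\label{l:lln}
For each $\eps>0$ there are $C$ and $\theta<1$ with the following property. For every such $f$ there is a number $p$ with $\Q^x(|\bar f^x_t-p|>\eps)\le C\theta^t$ for all $x\in K$ and $t\ge1$. Consequently, by \eqref{e:dom},
\begin{equation}\label{e:sync}
\Q^b(\bar f^a_t-\bar f^b_t>2\eps)\le C\theta^t .
\end{equation}
\end{lemma}

\begin{proof}
Let $p^-_L$ and $p^+_L$ be the infimum and supremum over $x\in K$ of $\E_{\Q^x}\bar f^x_L$. Put $\Delta_L:=\sup_f(p_L^+-p_L^-)$.

\emph{Step 1.} For each $\eps>0$ and all large $L$, there are $C$ and $\theta$, depending on $\eps$ and $L$, such that
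\begin{equation}\label{e:win}
\Q^x\big(\bar f_t^x\notin[p_L^--\eps,\ p_L^++\eps]\big)\le C\theta^t\qquad(x\in K).
\end{equation}
Let $t_0:=0$, and let $t_{j+1}$ be the first time at or after $t_j+L$ at which $X^x\in K$. By \eqref{e:gap}, the waits $w_j:=t_{j+1}-t_j-L$ satisfy $\E_{\Q^x}[e^{\gamma w_j}\mid\mathcal F_{t_j}]\le e^{C_0}$, where $\gamma>0$ and $C_0$ do not depend on $L$. Put $J:=\lceil t/L\rceil$. If $L>3C_0/(\gamma\eps)$, then $\sum_{j<J}w_j\le\eps t/3$ outside an event of exponentially small probability.

The sums of $f(X^x_s)$ over the blocks $[t_j,t_j+L)$ lie in $[0,L]$ and have conditional means in $[Lp_L^-,Lp_L^+]$. By the maximal form of Azuma's inequality, their first $J$ centered partial sums are at most $\eps t/3$ in absolute value, again outside an exponentially small event. Off these two events, the blocks completed by time $t$ cover all but $\eps t/3+L$ of the first $t$ periods. This proves \eqref{e:win}.

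\emph{Step 2.} It remains to show that $\Delta_L\to0$, since we may then take $p=p^-_L$ in \eqref{e:win}. Choose $\eta>0$ such that, with $\Q^b$-probability at least $1-\delta_1/2$, both $h(X^b_m)\le1/\eta$ and $h(X^b_{m'})\ge\eta$. Fix $\eps$, $L$ and $f$, and let $\bar p$ be the midpoint of the window in \eqref{e:win}. Define
\[
g(y):=\lambda^{-t}\E\big[h(X^y_t)\one\{\bar f_t^y>\bar p\}\big].
\]
This function is decreasing, and it equals $h(y)\Q^y(\bar f^y_t>\bar p)$ when $h(y)>0$. Apply (O) to $D:=\{g>\eta/2\}$.

Suppose first that $\Q^b(X^b_m\in D)\ge\delta_1$. For any $x\in K$, the $\Q^x$-probability that the average of $f(X^x_s)$ over $m\le s<m+t$ exceeds $\bar p$ is
\[
\frac{\lambda^{-m}M^mg(x)}{h(x)}\ge\frac{\lambda^{-m}M^mg(b)}{h(a)}=\kappa\,\E_{\Q^b}\frac{g(X^b_m)}{h(X_m^b)}\ge\frac{\kappa\delta_1\eta^2}4 .
\]
Otherwise $\Q^b(X^a_{m'}\notin D)\ge\delta_1$. Then, for any $x\in K$, the event $\{X^a_{m'}\notin D,\ h(X^b_{m'})\ge\eta\}$ has $\Q^x$-probability at least $\kappa\delta_1/2$. On it, $g(X^x_{m'})\le\eta/2\le h(X^x_{m'})/2$. So the average over $m'\le s<m'+t$ is at most $\bar p$ with $\Q^x$-probability at least $\kappa\delta_1/4$.

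These shifted averages differ from $\bar f^x_t$ by $O(1/t)$. Thus one half of the window, the same half for all $x\in K$, receives probability at least $c-o(1)$ once it is enlarged by $O(1/t)$. Here $c>0$ does not depend on $\eps$, $L$, $f$ or $t$. Together with \eqref{e:win}, this gives
\[
\limsup_t\Delta_t\le(1-c/2)(\Delta_L+2\eps).
\]
Let $L\to\infty$ and then $\eps\to0$.
\end{proof}

\subsubsection*{The separation estimate}

Define $\Sigma_t(D):=\lambda^{-t}\Prob(X_t^a\in D,\ X^b_t\in\X\setminus D)$.

\begin{lemma}\label{l:sep}
$\Sigma_t(D)\le C\theta^t$. Hence, for $x\in K$ and decreasing $f:\X\to[0,1]$,
\begin{equation}\label{e:sep}
0\le\E[f(X_t^x)-f(X_t^b);\ X^b_t\ne\dagger]\le C\theta^t\lambda^t .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: separation is rare on average.} I claim that
\[
\eps_L:=\sup_D\frac1L\sum_{\ell=1}^L\Sigma_\ell(D)\to0 .
\]
Fix $j\ge1$ and $\eta>0$. Put $f:=M^j\one_D$ and $G_s:=\{f(X^a_s)-f(X^b_s)>\eta\}$. Given $\mathcal F_s$, the probability of separation at time $s+j$ is at most $f(X_s^a)-f(X^b_s)$, and it is zero if $X^b_s=\dagger$. Using \eqref{e:tr} on $G_s$,
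\[
\Sigma_{s+j}(D)\le C\eta\lambda^{-j}+C\Q^b(G_s)+C\theta^j .
\]
By \eqref{e:sync}, $L^{-1}\sum_{s<L}\Q^b(G_s)\le\eta^{-1}\E_{\Q^b}[\bar f^a_L-\bar f^b_L]\to0$, uniformly in $D$. Also $\Sigma_\ell\le C$. Let $L\to\infty$, then $\eta\to0$, then $j\to\infty$.

\emph{Step 2: there are many good times.} Fix $L$, and split $\{0,\dots,kL-1\}$ into $k$ consecutive blocks of length $L$. Call a time $s$ \emph{good} if $X^a_s\in K$, $X^b_s\in K$ and $X^b_{s,s+L}\ne\dagger$. Put $\delta:=\kappa\delta_0/4$, which does not depend on $L$.

By \eqref{e:dom}, $\Q^x(X^b_L\ne\dagger)\ge\kappa$ for $x\in K$. So the bounded variables
\[
Z_s:=\one_K(X^b_s)\big(\one\{X^b_{s,s+L}\ne\dagger\}-\kappa\big)
\]
are $\mathcal F_{s+L}$-measurable and satisfy $\E_{\Q^b}[Z_s\mid\mathcal F_s]\ge0$. Outside an event whose $\Q^b$-probability is exponentially small in $k$, three things hold.
\begin{itemize}[leftmargin=0.7cm]
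\item $X^b$ visits $K$ at least $\delta_0kL$ times before $kL$, by \eqref{e:vis}.
\item $\sum_{s<kL}Z_s\ge-\delta kL$, by Azuma's inequality in each residue class modulo $L$.
\item At most $\delta kL$ times $s<kL$ have $X^b_s\ge a$ and $X^a_s\not\ge a$, by \eqref{e:sync} with $f=\one_{\X\setminus\up a}$.
\end{itemize}
There are then at least $2\delta kL$ good times. Let $G\in\mathcal F_{(k+1)L}$ be the event that at least $q:=\lceil\delta k\rceil$ blocks each contain at least $\delta L$ good times. We have shown that $\Q^b(G^c)\le C\theta^k$, with constants depending on $L$.

\emph{Step 3: counting backwards.} For large $t$ take $k:=\lfloor t/(2L)\rfloor-1$. Let $E$ be the event $\{X^a_t\in D,\ X^b_t\in\X\setminus D\}$. By \eqref{e:tr}, $\lambda^{-t}\Prob(E\setminus G)$ is exponentially small in $t$, for each fixed $L$.

To bound $\Prob(E\cap G)$, define $D_s:=\{x\in\X:X^x_{s,t}\in D\}$. This is a lower set that depends only on the shocks after time $s$. On $E$ we have $X^a_s\in D_s$ and $X^b_s\notin D_s$ for all $s\le t$. So on $E$ we have $a\in D_0$, and at every good time $a\in D_s$ and $b\notin D_s$.

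Fix $q$ distinct blocks, numbered from left to right. Let $Y$ be the number of ways of choosing a pair $s_i<s_i'$ in the $i$th block, for each $i\le q$, so that
\begin{equation}\label{e:pair}
a\in D_{s_i'},\qquad a\in D_{s_i},\qquad b\notin D_{s_i},\qquad X^b_{s_i,s_i'}\ne\dagger .
\end{equation}
With $C_1:=\sup_j\lambda^{-j}N_j(a)$, I claim that
\begin{equation}\label{e:count}
\E[Y;\ a\in D_0]\le C_1\lambda^t\,(C_1L^2\eps_L)^q .
\end{equation}
The proof is by induction on $q$, for all lower sets $D$ and all horizons $t$ beyond the last chosen block. For $q=0$ the left side is $M^t(a,D)\le C_1\lambda^t$. For the inductive step, fix the last pair $(s,s')$ and condition on the shocks after $s$. The earlier pairs form the same problem with horizon $s$ and terminal set $D_s$, so they contribute at most $C_1\lambda^s(C_1L^2\eps_L)^{q-1}$. Next condition on the shocks after $s'$. The last three requirements in \eqref{e:pair} have conditional probability $\lambda^{s'-s}\Sigma_{s'-s}(D_{s'})$, and $\sum_s\Sigma_{s'-s}(D_{s'})\le L\eps_L$. Finally, $\Prob(a\in D_{s'})\le C_1\lambda^{t-s'}$, and $s'$ takes at most $L$ values. This proves \eqref{e:count}.

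Suppose that $\delta L\ge2$. On $E\cap G$, one of at most $2^k$ choices of blocks has $Y\ge(\delta^2L^2/4)^q$. By Markov's inequality,
\[
\lambda^{-t}\Prob(E\cap G)\le C_1\,2^k\,(4C_1\eps_L/\delta^2)^q .
\]
By Step 1 we can fix $L$ so that $(4C_1\eps_L/\delta^2)^\delta\le1/4$. The right side is then at most $C_12^{-k}$, which proves the bound on $\Sigma_t$. Inequality \eqref{e:sep} follows because $X^a_t\le X^x_t\le X^b_t$.
\end{proof}

\subsubsection*{Renewal}

\begin{lemma}\label{l:ap}
There is $\ell\ge1$ with $M^\ell(b,K)>0$ and $M^{\ell+1}(b,K)>0$.
\end{lemma}

\begin{proof}
Let $y\le b$ and $f=\one_{\X\setminus\up a}$. Under $\Q^y$ the lineage $X^y$ enters $K$ almost surely, by \eqref{e:gap}. Lemma \ref{l:lln}, the Borel--Cantelli lemma and $\Q^b\ll\Q^y$ then give $\bar f^y_t-\bar f^b_t\to0$, $\Q^b$-almost surely. So the times at which $X^b\in K$ but $X^y\notin K$ have density zero. By \eqref{e:vis}, the times at which $X^b\in K$ have positive lower density. Hence, for all $y,y'\le b$,
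\[
\sum_iM^i(y,K)M^i(y',K)>0 .
\]
Integrate over $y,y'\le b$ against $M^j(b,dy)M^{j+1}(b,dy')$, with $j$ as in (A). It follows that $M^{j+i}(b,K)M^{j+i+1}(b,K)>0$ for some $i$.
\end{proof}

\begin{lemma}\label{l:comp}
The distributions on $\X$ are complete under $\|\cdot\|$.
\end{lemma}

\begin{proof}
Let $(F_t)$ be Cauchy, and put $\eps_t:=\sup_{s\ge t}\|F_s-F_t\|$. The marginal distribution functions are uniformly Cauchy, so the sequence is tight. Let $F$ be a weak limit point. Then $|F_t(f)-F(f)|\le\eps_t$ for continuous decreasing $f:\X\to[0,1]$. The distance to a lower set of $\mathbb R^d$ is an increasing function, so the bound extends to closed lower sets by monotone approximation. For any $D$, take a compact $B\subseteq D$ with $(F_t+F)(D\setminus B)$ arbitrarily small. The lower set generated by $B$ is closed and lies between $B$ and $D$. Hence $\|F_t-F\|\le\eps_t$.
\end{proof}

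\begin{proposition}\label{p4}
If $K$ is central and balanced, and (O) and (A) hold, then the process is stable, with $h$ as in Lemma \ref{l:h}.
\end{proposition}

\begin{proof}
Fix $x\in K$ and a delay $\ell\ge0$. Let $S_1$ be the first time at or after $\ell$ at which $X^x\in K$. At time $S_j$ start a \emph{shadow} lineage $X^b_{S_j,\cdot}$, and let $R_j$ be the time at which it dies. Let $S_{j+1}$ be the first time at or after $R_j$ at which $X^x\in K$. Any of these times may be infinite.

\emph{Step 1: one cycle.} Take $\ell=0$, so that $S_1=0$. I claim that
\begin{equation}\label{e:cyc}
\lambda^{-t}\Prob(R_1\le t\le S_2,\ X_t^x\ne\dagger)\le C\theta^t .
\end{equation}
Put $v:=\lfloor(1-\gamma)t\rfloor$, where $\gamma>0$ is small. If $R_1\le v$, then $X^x$ avoids $K$ at all times strictly between $v$ and $t$, and \eqref{e:gap} applies. The remaining event has probability at most
\[
\E\big[N_{t-v}(X^x_v)-N_{t-v}(X^b_v);\ X_v^b\ne\dagger\big]\le C\theta^v\lambda^v
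\]
by \eqref{e:sep}. For small $\gamma$, $\theta^v\lambda^{v-t}$ is exponentially small. This proves \eqref{e:cyc}.

It follows that $\Q^x(S_2=t)\le C\theta^t$. Moreover, $\Q^x(S_2<\infty)\le\Q^x(R_1<\infty)\le1-\kappa$ by \eqref{e:dom}. So some $z>1$ satisfies
\[
\sup_{x\in K}\E_{\Q^x}[z^{S_2};\ S_2<\infty]\le1-\kappa/2 .
\]
For any fixed delay, $S_1$ has an exponential tail by \eqref{e:gap}. Summing over cycles with the strong Markov property,
\[
p_s(x):=\lambda^{-s}\Prob(s=S_j\text{ for some }j)\le\kappa^{-1}\Q^x(s=S_j\text{ for some }j)\le C\theta^s .
\]

\emph{Step 2: the renewal equation.} Write $u_t(x):=\lambda^{-t}M^t(x,D)$. Then
\begin{equation}\label{e:ren}
u_t(x)=\sum_{s\le t}p_s(x)u_{t-s}(b)+e_t(x),\qquad 0\le e_t(x)\le C\theta^t .
\end{equation}
Indeed, at most one shadow is alive at time $t$, and it lies above $X^x_t$. The sum is $\lambda^{-t}$ times the probability that a shadow is alive and in $D$. The remainder comes from three events on which $X^x_t\in D$. If $t<S_1$, use \eqref{e:gap}. If a shadow is alive but outside $D$, use Lemma \ref{l:sep} from its starting time $s$. If $R_j\le t<S_{j+1}$, use \eqref{e:cyc} from $s=S_j$. The last two events contribute at most $C\sum_{s\le t}p_s(x)\theta^{t-s}$.

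\emph{Step 3: its solution.} Take $x=b$, and average \eqref{e:ren} over the two delays $\ell$ and $\ell+1$ of Lemma \ref{l:ap}. The resulting coefficients $p_s$ do not depend on $D$, and satisfy $p_0=0$, $p_\ell>0$ and $p_{\ell+1}>0$. The generating functions satisfy
\[
(1-p(z))\,u(z)=e(z)\qquad(|z|<1).
\]
Here $p$ and $e$ are analytic and bounded on a disc of radius greater than one, uniformly in $D$. For $D=\X$, Lemma \ref{l:h} gives $u(z)\to\infty$ as $z\uparrow1$, so $p(1)=1$. This zero of $1-p$ is simple. It is the only zero in the closed unit disc, because any such zero has $z^\ell=z^{\ell+1}=1$. Cauchy's formula on a slightly larger circle now gives
\[
|u_t(b)-u_\infty(D)|\le C\theta^t,\qquad u_\infty(D):=e(1)/p'(1).
\]
By \eqref{e:ren} with zero delay, $|u_t(x)-\tilde h(x)u_\infty(D)|\le C\theta^t$ on $K$, where $\tilde h:=\sum_sp_s$ is bounded. For arbitrary $x$, split paths at their first visit to $K$, and use $T^tV\le Cr^tV$ and $g_i\le Cr^iV$. This extends $\tilde h$ to $\X$, independently of $D$, with
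\[
|u_t(x)-\tilde h(x)u_\infty(D)|\le C\theta^tV(x).
\]
Taking $D=\X$ shows that $\lambda^{-t}N_t$ converges to $\bar h$. Dominated convergence gives $M\bar h=\lambda\bar h$, so $h=\bar h=\tilde h\,u_\infty(\X)$. Finally, $F^b_t(D)\to u_\infty(D)/u_\infty(\X)$ uniformly in $D$. By Lemma \ref{l:comp} this limit is $F^*(D)$ for a distribution $F^*$, which proves \eqref{e:S1}.
\end{proof}

\subsubsection*{The converse, and the two theorems}

\begin{lemma}\label{l:conv}
Suppose that the process is stable. Then $h$ is decreasing, $Mh=\lambda h$, $F^*M=\lambda F^*$ and $F^*(h)=1$. Every interval $K=[a,b]$ with $h(b)F^*(K)>0$ is central.
\end{lemma}

\begin{proof}
By \eqref{e:S1}, $h=\lim_t\lambda^{-t}N_t$, so $h$ is decreasing, $h\le CV$ and $Mh=\lambda h$. Fix $x$ with $h(x)>0$. Applying \eqref{e:S1} to the decreasing function $M\one_D$ gives $F^*M(D)=\lambda F^*(D)$ for all $D$, and so $F^*M=\lambda F^*$. Since $F^x_t\to F^*$ weakly, \eqref{e:S2} gives $F^*(V)<\infty$. Hence $F^*(h)=\lim_t\lambda^{-t}F^*(N_t)=1$.

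Put $\eta:=h(b)F^*(K)\in(0,1]$ and $W:=h+\eps V$. The interval $K$ is a difference of two lower sets, so \eqref{e:S1} and \eqref{e:S2} give
\[
\lambda^{-L}M_{\X\setminus K}^LW\le h-h(b)\lambda^{-L}M^L\one_K+\eps\lambda^{-L}M^LV\le(1-\eta+C\eps)h+C\theta^LV .
\]
Choosing $\eps$ small and then $L$ large makes the right side at most $(1-\eta/2)W$. As $\eps V\le W\le CV$, centrality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $K$ be central, balanced and mixing. Since $n>0$, Lemma \ref{l:h} gives $h>0$ everywhere. So under $\Q^b$ the law of $(\omega_1,\dots,\omega_m)$ has a strictly positive density with respect to its original law, and neither $X^a$ nor $X^b$ dies. By mixing, $P^m(b,D)+P^m(a,\X\setminus D)$ is bounded away from zero. Under a strictly positive density, events whose probability is bounded away from zero keep that property. This gives (O), with $m'=m$.

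For (A), choose $y\ge b$ in $\X$ with $M(b,\dn y)>0$, and $j\ge1$ with $M^j(y,\dn b)>0$. Then $M^j(b,\dn b)>0$ and $M^{j+1}(b,\dn b)>0$. Proposition \ref{p4} gives global stability.

Conversely, suppose that the process is globally stable, and take any $K=[a,b]$ with $F^*(K)>0$. It is central by Lemma \ref{l:conv}. It is balanced because $N_t(a)/N_t(b)\to h(a)/h(b)$. For large $m$ we have $F^b_m(D)+F^a_m(\X\setminus D)\ge1/2$ for all $D$. Also $F^x_m\le P^m(x,\cdot)/N_m(b)$ for $x\in K$. Hence $\|P^m(a,\cdot)-P^m(b,\cdot)\|\le1-N_m(b)/2<1$. Finally, $\lambda^{-j}M^j(x,\dn b)\to h(x)F^*(\dn b)>0$ for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $K$ be central and reversing, with $M^m(b,\dn a)>0$. Then $N_t(b)\ge N_{t+m}(b)\ge M^m(b,\dn a)N_t(a)$, so $K$ is balanced. Property (A) is immediate. Property (O) holds with $m'=0$: if $a\in D$, its first term is at least $\Q^b(X^b_m\le a)>0$, and otherwise its second term is one. Apply Proposition \ref{p4} and Lemma \ref{l:h}.

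Conversely, let $d=1$ and let the process be stable. As $h$ is decreasing and $F^*(h)=1$, some $b$ has $h(b)>0$ and $F^*(\dn b)>0$. Let $a$ be the smallest median of $F^*$ conditioned on $\dn b$. Then $F^*([a,b])>0$, so $[a,b]$ is central by Lemma \ref{l:conv}. Also $F^*(\dn a)>0$, so $[a,b]$ is reversing by \eqref{e:S1}.
\end{proof}

\subsection{Remaining proofs for Section \ref{s:main}}

\begin{proof}[Proof of Corollary \ref{c1}]
First, (a) is equivalent to global stability with $V=1$. One direction is \eqref{e:rate}, since $h\ge h(\ox)>0$. For the other, write $N_t(x)=\prod_{s<t}F^x_s(N_1)$. The factors are at least $N_1(\ox)>0$ and converge to $F^*(N_1)$ uniformly and geometrically. So $N_t/F^*(N_1)^t$ converges uniformly and geometrically to a function bounded away from zero and infinity. This gives $\lambda=F^*(N_1)$ and \eqref{e:S1}.

Since $N_{jm}(\ox)\ge N_m(\ox)^j$, we have $\lambda^m\ge N_m(\ox)>0$. In particular $\X$ is central. Theorem \ref{t1} and its proof, with $K=\X$, show that (a) and (b) are equivalent.

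Assume (c), and let $K=[a,\ox]$. Its complement is a lower set, so $N^a_m$ is decreasing, and
\[
\lambda(\X\setminus K)^m\le N^a_m(\ux)<N_m(\ox)\le\lambda^m .
\]
Also $M^{m+1}(\ox,\dn a)\ge N_1(\ox)M^m(\ox,\dn a)>0$. Theorem \ref{t2} gives (a). If $d=1$ and (a) holds, take $b=\ox$ in the converse part of the proof of Theorem \ref{t2}. Since $N_m(\ox)\ge c\lambda^m$, (c) holds for large $m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $a$ be an interior point of $\X$ and $K=[a,\ox]$. Since $y_k\to\ux$ and $\tau$ is continuous, $K$ is reversing. Put $p:=\Prob(\omega=\underline\omega)<1$. Then
\[
\lambda(\X\setminus K)\le n(\ux)\,\Prob(\tau(\ux,\omega)\not\ge a),
\]
and the limit of the right side as $a\downarrow\ux$ is at most $p\,n(\ux)$. By Theorem \ref{t2}, it suffices to show that $\lambda>p\,n(\ux)$. This is clear if $p=0$. Otherwise put $\Pi:=\prod_k[n(y_k)/n(\ux)]>0$. Counting only the histories in which exactly one shock differs from $\underline\omega$,
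\[
\lambda^t\ge N_t(\ox)\ge t(1-p)p^{t-1}\,\Pi^2\,n(\ux)^t .
\]
For large $t$ this exceeds $(p\,n(\ux))^t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
A steady state $F$ has $F(N_t)=F(n)^t$, so $\lambda\ge F(n)>n_\infty$. Thus (a) implies (b), and clearly (c) implies (a).

Let $K=[a,b]$ with $0<a<b$. We have $M^m(b,\dn a)>0$ for some $m$, so $\lambda^m\ge M^m(b,\dn b)>0$. This gives (b) when $n_\infty=0$. Moreover, $\tau(b,\omega)\le b$ with positive probability, since otherwise no descendant of $b$ would ever fall to $b$ or below. So $M^{m+1}(b,\dn a)>0$, and $K$ is reversing. Next,
\[
M_{\X\setminus K}1\le n,\qquad M_{\X\setminus K}\,n\le\rho\,n,\qquad \rho:=n(0)\,\Prob(\tau(0,\omega)<a)+n(b).
\]
Hence $\lambda(\X\setminus K)\le\rho$, and $\rho\to n_\infty$ as $a\to0$ and $b\to\infty$. Under (b) some $K$ is therefore central. Every state leads to $\dn b$, so Theorem \ref{t2} gives (c).
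\end{proof}

\begin{proof}[Proof of Proposition \ref{p3}]
Global stability follows from Proposition \ref{p2} in both cases. Let $\zeta_0$ be the asserted index. In case (i) it is well defined, because $s\mapsto\E[A^s]$ is convex, has limit at most one as $s\downarrow0$, and tends to infinity.

Let $0<s<\zeta_0$ and $W(x):=x^s$. As $x\to\infty$, $MW/W$ tends to $n_\infty\E[A^s]<\lambda$ in case (i), and to zero in case (ii). So $MW\le\lambda'W+C$ for some $\lambda'<\lambda$. Iterating this and using $N_t\le C\lambda^t$ shows that $\lambda^{-t}M^tW(0)$ is bounded. Since $F^0_t\to F^*$ weakly, $F^*(W)<\infty$.

Now let $s>\zeta_0$, and suppose that $F^*(W)<\infty$. Note that $F^*((1,\infty))>0$, because $\Prob(B>1)>0$. In case (i),
\[
\lambda F^*(W)=F^*(MW)\ge n_\infty\E[A^s]F^*(W)>\lambda F^*(W),
\]
a contradiction. In case (ii), put $\nu(u):=\int_{[1,\infty)}x^u\,dF^*$. For every $u>0$, stationarity gives
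\[
\lambda\nu(u)\ge\Prob(A>1)\int_{[1,\infty)}n(x)x^{\alpha u}\,dF^*\ge c\,\nu(\alpha u-\mu),
\]
where $c$ does not depend on $u$. Therefore $\nu(\zeta_0+\alpha^k(s-\zeta_0))\le C^k\nu(s)$ for all $k$. But the left side grows doubly exponentially in $k$, since $F^*((1,\infty))>0$.
\end{proof}

\subsection{Proofs for Section \ref{s:endo}}

\begin{proof}[Proof of Theorem \ref{t3}]
The ratio $g(x)/x$ tends to infinity as $x\to0$ and to zero as $x\to\infty$.

(i) For large $\ox$ we have $\bar\omega g(\ox)\le\ox$, which gives invariance. Uniqueness of the fixed point gives $\underline\omega g(x)<x$ for $x>\ux$, so $y_k\downarrow\ux$. Since $\ux<x_0$, $n(y_k)=n(\ux)$ for large $k$. Apply Proposition \ref{p1}.

(ii) We have $MV\le C(g^s+g^{-s})$, and $(g^s+g^{-s})/V$ tends to zero at both ends of $(0,\infty)$. So for each $\eps>0$ there is an interval $K$ outside which $MV\le\eps V$. Then $\lambda(\X\setminus K)\le\eps$, whereas $\lambda\ge\inf n>0$. Thus $K$ is central for small $\eps$. Since $0$ is in the support of $\omega$, every state can fall below every positive level in each generation. So $K$ is reversing, and Theorem \ref{t2} gives global stability.
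\end{proof}

\end{document}
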